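\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Assumption--Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\title[Sharp Severi and slope inequalities]{Sharp Severi and slope inequalities with log canonical hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

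\begin{document}

\begin{abstract}
We prove the sharp inequalities $\vol(K_X)\geq (n+1)!\,\chi(\omega_X)$ and $\vol(K_f)\geq (n+1)!\,\chi_f$ for $n$-folds birational to a subvariety of an abelian variety, or to a one-parameter family of subvarieties, whose non-canonical points are log canonical hypersurface singularities. The non-canonical locus may have any dimension. The proof filters a Frobenius pullback of the canonical sheaf by pole order. We also show that the slope inequality conjectured by Barja and Stoppino fails in maximal Albanese dimension for every $n\geq 3$, and that its factor $n$ has to be replaced by a bounded one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective $n$-fold of maximal Albanese dimension. The \emph{Severi inequality}
$$\vol(K_X)\geq 2\,n!\,\chi(\omega_X)$$
was proved by Pardini for surfaces (\cite{P}), and by Barja and Zhang in general (\cite{B1}, \cite{Z}). For a fibration $f\colon X\to B$ over a curve, with general fibre $F$, put $K_f=K_X-f^*K_B$ and $\chi_f=\chi(\omega_X)-\chi(\omega_B)\chi(\omega_F)$. The corresponding \emph{slope inequality} $\vol(K_f)\geq 2\,n!\,\chi_f$ is due to Hu and Zhang (\cite{HZ2}). In \cite{B2}, Barja shows that inequalities of these two kinds imply each other, and that a constant valid in dimension $n-1$ can be multiplied by $n$ in dimension $n$.

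The constant $2\,n!$ comes from double covers of abelian varieties. If the Albanese map is birational onto its image one expects $(n+1)!$, the value for smooth ample divisors (cf.\ \cite[Question 7.13]{BPS}). For surfaces this is a conjecture of Reid. After partial results such as \cite{MLP}, it was recently proved by Du and Ling (\cite{DL}). In higher dimension, the best general constant in the literature known to us is $\frac52\,n!$, by Barja, Pardini and Stoppino (\cite{BPS}). The induction of \cite{B2} cannot close this gap, since it only produces fixed multiples of $n!$.

Our first aim is to obtain the constant $(n+1)!$ in every dimension, for both inequalities. The delicate points of the image are the non-canonical ones, because they lower both sides. We treat them under a condition $(*)$, stated in Definition \ref{star}. It holds whenever each point of the image is either canonical or a log canonical hypersurface point.

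\bigskip
\noindent{\bf Main Theorem.} {\it Let $X$ be a smooth projective $n$-fold and let $a\colon X\to A$ be a morphism to an abelian variety.
\begin{itemize}
\item[(i)] If $a$ is birational onto its image, and the image satisfies $(*)$, then
$$\vol(K_X)\geq (n+1)!\,\chi(\omega_X).$$
\item[(ii)] Let $f\colon X\to B$ be a fibration over a curve, with $n\geq2$. If $(a,f)\colon X\to A\times B$ is birational onto its image, and the image satisfies $(*)$, then
$$\vol(K_f)\geq (n+1)!\,\chi_f.$$
\end{itemize}
Both constants are optimal.}
\bigskip

No restriction is placed on the codimension of the image, nor on the dimension or the position of its non-canonical locus. For divisors the statement reads as follows.

\bigskip
\noindent{\bf Corollary A.} {\it Let $D$ be a prime divisor in an abelian variety $A$ of dimension $n+1$, with $(A,D)$ log canonical. Let $X\to D$ be a resolution, and let $Z\subset A$ be the subscheme defined by the adjoint ideal of $D$. Then $\vol(K_X)\geq(n+1)!\,\chi(\omega_X)$. Equivalently,
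$$D^{n+1}-\vol(K_X)\leq (n+1)!\,\chi(\OO_Z(D)).$$}

For locally stable families, the hypothesis in (ii) needs to be checked only on the general fibre (Corollary \ref{stable}). We have not been able to remove $(*)$, so we do not settle the question for arbitrary singularities when $n\geq 3$. Remark \ref{limit} shows where the argument stops.

Our second aim is to compare the slope of $f$ with the invariants of its own fibre, rather than with an infimum over a class as in \cite{B2}. Barja and Stoppino (\cite{BS}) conjectured a higher dimensional Cornalba--Harris--Xiao inequality. In terms of Euler characteristics it reads
\begin{equation}\label{BSconj}
K_f^n\geq n\,\frac{K_F^{n-1}}{\chi(\omega_F)}\,\chi_f .
\end{equation}
Their formulation has $p_g(F)$ and $\deg f_*\omega_f$ in place of $\chi(\omega_F)$ and $\chi_f$. They showed that the case of maximal Albanese dimension would imply the Severi inequality. Hu and Zhang (\cite{HZ1}) disproved the general conjecture by constructing fibrations of very low slope, which cannot occur in maximal Albanese dimension. We show that it fails there as well.

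\bigskip
\noindent{\bf Theorem B.} {\it Let $c_n$ be the infimum of $K_f^n\,\chi(\omega_F)/(K_F^{n-1}\chi_f)$ over the fibred smooth $n$-folds of maximal Albanese dimension with $K_f$ nef and $\chi_f>0$. For every $n\geq3$,
$$c_n<n\qquad\text{and}\qquad 1\leq c_n\leq 48 .$$
The examples have $K_f$ ample, and they violate both forms of \eqref{BSconj}.}
\bigskip

The proof of the Main Theorem does not use induction on the dimension. Following Pardini, we pass to \'etale covers, and we project them onto hypersurfaces $D$ by linear systems of negligible degree. The canonical sheaf then becomes, up to a negligible twist, a subsheaf of $\OO(D)/\OO$. Modulo $p$, the $q$-th power Frobenius of the ambient $(n+1)$-fold multiplies its number of sections by about $q^{n+1}$. On the other hand, the pullback is filtered by the pole order $i=1,\dots,q$, and leading terms are meromorphic $i$-canonical forms. If these are holomorphic, there are at most about
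$$\sum_{i\leq q}\frac{i^n}{n!}\vol(K_X)\sim q^{n+1}\,\frac{\vol(K_X)}{(n+1)!}$$
independent sections. The main point is that, over log canonical points, they are holomorphic up to an arbitrarily small error.

We prove this by differentiating a relation $uh^j\in\fm^{[q]}$, a device used by Bhatt and Singh to compute $F$-pure thresholds (\cite{BhS}). Counting with Frobenius powers is standard in Hilbert--Kunz theory. Related counts have recently been applied to Durfee's inequality for isolated singularities; see \cite{Y} and the work of Du discussed there.

Section 2 proves the inequality for hypersurfaces. Section 3 constructs the projections. Section 4 contains the proofs of the Main Theorem and its corollaries, and Section 5 that of Theorem B.

\bigskip
\noindent\underline{Notations and conventions.} The ground field is $\mathbb C$, except where we reduce modulo $p$. Singularities of pairs are as in \cite{KM}. For an ideal $I$ in characteristic $p$ and a power $q$ of $p$, we write $I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $I$.

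\section{The pole order filtration}

In this section we bound the canonical forms of a hypersurface by its volume. We treat the absolute and the fibred case together.

\begin{setup}\label{setting}
Let $B$ be either a point or a smooth projective curve. Put
$$m=n+1-\dim B,\qquad P=\PP^m\times B,$$
and assume $m\geq2$. Thus $\dim P=n+1$. For a vector bundle $\cE$ on $B$, let $\delta(\cE)$ be its dimension if $B$ is a point, and its degree if $B$ is a curve.
\end{setup}

We begin with the local estimate.

\begin{lem}\label{order}
Let $(R,\fm)$ be the local ring of a smooth variety over a finite field at a closed point, and let $q$ be a power of the characteristic. Let $u,h\in R$ and $0\leq j\leq t<q$. If
$$uh^j\in\fm^{[q]}\qquad\text{and}\qquad h^t\notin\fm^{[q]},$$
then $u\in\fm^{t-j+1}$.
\end{lem}

\begin{proof}
Let $\partial$ be a differential operator of order at most $l$ on $R$, extended to the fraction field. We claim that $h^{j+l}\,\partial\, h^{-j}$ maps $R$ to itself. This is clear if $j=0$ or $l=0$. In general it follows by induction from
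$$h^{j+l}\,\partial\, h^{-j}=h^{j-1+l}\,\partial\, h^{-(j-1)}-h^{j+l-1}\,[\partial,h]\,h^{-j}.$$
So $h^{j+l}\partial h^{-j}$ is a differential operator of order at most $l$ on $R$.

An operator of order less than $q$ commutes with $q$-th powers, because $\mathrm{ad}(x^q)=\mathrm{ad}(x)^q$. Hence it preserves $\fm^{[q]}$. Applying our operator to $uh^j$ gives
$$h^{j+l}\,\partial(u)\in\fm^{[q]}\qquad\text{for } l<q.$$

Suppose that $u$ has order $l\leq t-j$. A regular system of parameters of $R$ is a system of \'etale coordinates, and some divided power derivative $\partial$ of order $l$ in these coordinates makes $\partial(u)$ a unit. Then $h^{j+l}\in\fm^{[q]}$, contradicting $h^t\notin\fm^{[q]}$.
\end{proof}

The hypothesis on $h^t$ will be supplied by the theorem of Hara and Yoshida that multiplier ideals reduce to test ideals (\cite[Theorem 6.8]{HY}). With the description of test ideals in \cite[Section 2]{BMS}, the case we need is the following.

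\begin{thm}\label{HY}
Let $U$ be a smooth complex variety, $D$ an effective divisor and $c>0$ a rational number such that $(U,cD)$ is klt. Take a model over a finitely generated subring $\Lambda\subset\mathbb C$. There is a dense open subset of $\mathrm{Spec}\,\Lambda$ such that the fibre over any of its closed points has the following property. For every sufficiently large power $q$ of the characteristic and every closed point $x$, a local equation $h$ of $D$ at $x$ satisfies $h^{\lceil cq\rceil}\notin\fm_x^{[q]}$.
\end{thm}

\begin{prop}\label{core}
Let $D\subset P$ be a reduced divisor whose components dominate $B$. Let $\nu\colon W\to D$ be a birational morphism, where $W$ is a disjoint union of projective varieties with canonical singularities. Let $H$ be the pullback to $W$ of the hyperplane class, and let $\cE$ be the direct image of $\omega_{W/B}$ on $B$. Assume that:
\begin{itemize}
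\item[(1)] $K_{W/B}+(m+1)H$ is nef;
\item[(2)] for every prime divisor $E\subset W$, the pair $(P,D)$ is log canonical at the generic point of $\nu(E)$.
\end{itemize}
Then
$$(n+1)!\,\delta(\cE)\leq\big(K_{W/B}+(m+1)H\big)^n .$$
\end{prop}

\begin{proof}
\emph{Step 1: the adjoint ideal.} The trace map embeds $\nu_*\omega_W$ in $\omega_D$. So we can define an ideal $\cI\supset\OO_P(-D)$ by
$$\cG:=\nu_*\omega_W\otimes\omega_P^{-1}=\cI(D)/\OO_P\ \subset\ \OO_P(D)/\OO_P=\omega_D\otimes\omega_P^{-1}.$$
For a prime divisor $E\subset W$, let $a_E\in\mathbb Z$ be the order along $E$ of a local generator of $\omega_D$, viewed as a rational form on $W$. By (2) and adjunction, $a_E\geq-1$. Indeed, the crepant boundary on a log resolution of $(P,D)$ has coefficients at most $1$ over the log canonical locus, and the same holds for its different on the strict transform of $D$.

Let $\Gamma$ be the sum of the divisors $E$ with $a_E=-1$. Fix a Cartier divisor $D'$ on $W$ in the class $\nu^*\OO_P(D)$, and put $K=D'+\sum a_EE$. Then
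\begin{equation}\label{KD}
K\sim K_W-\nu^*K_P=K_{W/B}+(m+1)H,\qquad K\geq D'-\Gamma .
\end{equation}
A section of $\cI$ times a generator of $\omega_D$ is regular on $W$. Therefore
\begin{equation}\label{vanish}
\text{the sections of $\cI$ vanish on $\nu(\Gamma)$.}
\end{equation}
Let $U\subset P$ be the open set where $(P,D)$ is log canonical. It meets the image of every component of $\Gamma$.

\smallskip
\emph{Step 2: reduction modulo $p$.} Let $N$ be an ample $\mathbb Q$-divisor on $W$ with $N\geq K$. Since $K$ is nef, $N^n$ can be taken arbitrarily close to $K^n$. Choose $e>0$ such that $M=eN$ is Cartier. Then choose an integer $c>0$ such that $cM-\Gamma$ and $cM-iK$, for $0\leq i<e$, are linearly equivalent to effective divisors. These equivalences give
\begin{equation}\label{dominate}
h^0(iK+r\Gamma)\leq h^0\big((\lfloor i/e\rfloor+c(r+1))M\big)\qquad\text{for all } i,r\geq0 .
\end{equation}
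Finally, fix a rational number $0<\varepsilon<1$. The pair $(U,(1-\varepsilon)D)$ is klt.

Spread out all these data, together with a hyperplane of $\PP^m$ whose preimage contains no component of $D$, over a finitely generated subring of $\mathbb C$. Pass to the fibre over a general closed point, with finite residue field $k$, and keep the same notation. By generic flatness and generic base change we may assume the following:
\begin{itemize}
\item $P$ is smooth, $W$ is normal, $D$ and $\Gamma$ are reduced, and $\nu$ is surjective;
\item $M$ is ample, with the same self-intersection as before;
\item $\cG=\cI(D)/\OO_P$, the inequality in \eqref{KD} holds, and so do \eqref{vanish} and \eqref{dominate};
\item $U$ meets the image of every component of $\Gamma$, and the chosen hyperplane contains no component of $D$;
\item the direct image on $B$ of $\cF:=\cG(-m-1)$ is the reduction of $\cE$;
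\item the conclusion of Theorem \ref{HY} holds for $(U,(1-\varepsilon)D)$.
\end{itemize}
From now on $k$ is fixed. We let $q$ run through the large powers of $|k|$, and we denote the $q$-th power Frobenius by $\Fr$.

\smallskip
\emph{Step 3: a lower bound.} We have $\Fr_P=\Fr_{\PP^m}\times\Fr_B$. Put $\cF'=(1\times\Fr_B)^*\cF$, so that
$$\Fr_P^*\cG=(\Fr_{\PP^m}\times1)^*\cF'\otimes\OO((m+1)q).$$
The sheaf $(\Fr_{\PP^m})_*\OO((m+1)q)$ is a sum of $q^m$ line bundles $\OO(j)$. There is one for each monomial $x_0^{\beta_0}\cdots x_m^{\beta_m}$ with all $\beta_i<q$ and $\sum\beta_i=(m+1-j)q$. In particular every $j$ is positive.

The equation of the chosen hyperplane is a nonzerodivisor on $\cF$, and hence on $\cF'$ by flatness. The projection formula and flat base change therefore give
$$h^0(\Fr_P^*\cG)\geq q^m\,h^0(\cF')=q^m\,h^0(B,\Fr_B^*\cE).$$
If $B$ is a point, the right hand side is $q^{n+1}\dim\cE$. If $B$ is a curve, it is at least $q^n(q\deg\cE-O(1))$ by Riemann--Roch. In both cases
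\begin{equation}\label{lower}
\liminf_{q\to\infty}\ q^{-n-1}h^0(\Fr_P^*\cG)\geq\delta(\cE).
\end{equation}

\smallskip
\emph{Step 4: an upper bound.} Since $P$ is smooth, $\Fr_P$ is flat. Hence
$$\Fr_P^*\cG=\cI^{[q]}(qD)/\OO_P\ \subset\ \OO_P(qD)/\OO_P .$$
For $0\leq i\leq q$, let $\cG_i$ be the intersection of this sheaf with $\OO_P(iD)/\OO_P$. Then $\cG_0=0$, $\cG_q=\Fr_P^*\cG$, and
$$\cG_i/\cG_{i-1}\subset\OO_D(iD)\subset\nu_*\OO_W(iD').$$
Put $t=\lceil(1-\varepsilon)q\rceil$ and $r=q-t$, so that $0<r\leq\varepsilon q$. We claim that
\begin{equation}\label{graded}
\cG_i/\cG_{i-1}\subset\nu_*\OO_W\big(iD'-(i-r)\Gamma\big)\subset\nu_*\OO_W(iK+r\Gamma).
\end{equation}
The second inclusion follows from \eqref{KD}, and the first is trivial for $i\leq r$.

Let $i>r$, and let $h$ be a local equation of $D$. A local section of $\cG_i$ is represented by a fraction $u/h^i$ with $uh^{q-i}\in\cI^{[q]}$. Let $x$ be a closed point of $\nu(\Gamma)\cap U$ where it is defined. By \eqref{vanish}, $uh^{q-i}\in\fm_x^{[q]}$, while $h^t\notin\fm_x^{[q]}$ by Theorem \ref{HY}. Lemma \ref{order}, with $j=q-i$, gives $u\in\fm_x^{i-r}$. Thus $\nu^*u$ has multiplicity at least $i-r$ at the general closed points of each component of $\Gamma$. So it vanishes to that order along $\Gamma$, which proves \eqref{graded}.

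Now combine \eqref{graded} and \eqref{dominate} with asymptotic Riemann--Roch for $M$:
$$h^0(\Fr_P^*\cG)\leq\sum_{i=1}^qh^0(iK+r\Gamma)\leq\frac{M^n}{n!}\sum_{i=1}^q\Big(\frac ie+c\varepsilon q\Big)^n+O(q^n).$$
Comparing with \eqref{lower}, we find
$$\delta(\cE)\leq\frac{N^n}{n!}\int_0^1(s+ce\varepsilon)^n\,ds .$$
Both sides are numbers defined in characteristic zero, and $c,e$ do not depend on $\varepsilon$. Let first $\varepsilon\to0$ and then $N^n\to K^n$.
\end{proof}

\begin{rem}\label{limit}
Step 4 needs $\ord u$ to be at least about $q-j$ whenever $uh^j\in\fm^{[q]}$. This fails without log canonicity. Take $h=x^2+y^3$, whose adjoint ideal is $\fm$, and $j\leq q/6$. Division in the variable $x$ gives $x^q=uh^j+v$ with $\deg_xv<2j$. By weighted homogeneity $v\in(y^q)$. So $uh^j\in\fm^{[q]}$, although $\ord u=q-2j$.
\end{rem}

\section{Projections to hypersurfaces}

We keep the notation of \ref{setting}. Let $A$ be an abelian variety. Let $Y\subset A\times B$ be a reduced closed subscheme of pure dimension $n$ whose components dominate $B$. The fibres of $Y\to B$ then have dimension $m-1$.

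Let $W\to Y$ be the relative canonical model of a resolution of $Y$, which exists by \cite{BCHM}. The morphism $W\to Y$ is birational, $W$ has canonical singularities, and $K_W$ is ample over $Y$. It is an isomorphism over the locus where $Y$ is normal with canonical singularities, and its formation commutes with \'etale base change.

\begin{defn}\label{star}
A closed point $y\in Y$ is a \emph{log canonical hypersurface point} if:
\begin{itemize}
\item[(i)] the Zariski tangent space at $y$ of the fibre of $Y\to B$ has dimension at most $m$, so that the germ $(Y,y)$ embeds in $(\mathbb C^{n+1},0)$;
\item[(ii)] the resulting pair $(\mathbb C^{n+1},Y)$ is log canonical at $0$.
\end{itemize}
We say that $Y$ \emph{satisfies} $(*)$ if, for every prime divisor $E\subset W$, the general point of the image of $E$ in $Y$ is a log canonical hypersurface point.
\end{defn}

Two embeddings of a germ in $(\mathbb C^{n+1},0)$ differ by an automorphism, so (ii) is intrinsic. Smooth points of $Y$ satisfy (i) and (ii). Hence $(*)$ holds if every point of $Y$ is canonical or a log canonical hypersurface point.

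\begin{ex}
Let $B$ be a point, $\dim A=n+1$ and $2\leq c\leq n$. Take general sections $s_0,\dots,s_c$ of a very ample line bundle, and a general form $Q$ of degree $c+1$. The divisor $Y=\{Q(s_0,\dots,s_c)=0\}$ satisfies $(*)$. It is not canonical along the $(n-c)$-dimensional locus $\{s_0=\dots=s_c=0\}$, where its transversal singularity is a cone over a Calabi--Yau hypersurface.
\end{ex}

\begin{lem}\label{projection}
Assume that $Y$ satisfies $(*)$. Let $L$ be the cube of a very ample line bundle on $A$. Then $m+1$ general sections of $L$ define a finite morphism $\pi\colon Y\to P$ over $B$, birational onto a reduced divisor $D$, and the composition $\nu\colon W\to D$ satisfies hypothesis (2) of Proposition \ref{core}.
\end{lem}

\begin{proof}
The image of $Y$ in $A$ has dimension at most $n\leq m$. So the sections have no common zero on $Y$. The morphism $\pi$ is finite because $L$ is ample on the fibres of $Y\to B$.

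Let $Y^\circ$ be the smooth locus of $Y\to B$, a dense open subset of $Y$. Finitely many prime divisors of $W$ map into $Y\setminus Y^\circ$; call their images $S_1,\dots,S_l$. Every other prime divisor maps onto a divisor meeting $Y^\circ$.

Sections of $L$ take arbitrary values at any three points of $A$, and arbitrary $1$-jets at any two. Thus identifying two given points of a fibre of $Y\to B$ imposes $m$ conditions on $\pi$. So does killing a given nonzero tangent vector to a fibre. Counting dimensions in the incidence varieties, a general $\pi$ has the following properties.
\begin{itemize}
\item[(a)] Let $S$ be $Y$, $Y\setminus Y^\circ$ or some $S_i$. The points of $S$ that share their image with another point of $Y$ form a set of dimension at most $\dim S+(m-1)-m=\dim S-1$.
\item[(b)] $\pi$ is unramified at the general point of each $S_i$. Indeed, $\ker d\pi$ is tangent to the fibres, and by $(*)$ the tangent directions to the fibre at such a point form a space of dimension at most $m-1$.
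\item[(c)] On $Y^\circ$, the ramification locus of $\pi$ has dimension at most $n+(m-2)-m=n-2$.
\item[(d)] The points with three or more preimages form a set of dimension at most $n+2(m-1)-2m=n-2$.
\item[(e)] The pairs of distinct points of $Y^\circ$ with the same image and non-transversal branches form a set of dimension at most $n-2$. Indeed, $2(m-1)\geq m$, so it is a further nontrivial condition that the images of the tangent spaces to the fibre at the two points fail to span the tangent space of $\PP^m$.
\end{itemize}
By (a), $\pi$ is birational onto its image $D$. By (a) and (b), $Y\to D$ is an isomorphism over a neighbourhood of the general point of $\pi(S_i)$. So $(P,D)$ is log canonical there.

Let $x$ be a general point of the image of any other prime divisor of $W$. This image has dimension $n-1$. By (a) and (d), $x$ has at most two preimages in $Y$, and they lie in $Y^\circ$. By (c) and (e), $D$ is either smooth at $x$ or has two smooth transversal branches. So $(P,D)$ is log canonical at $x$ too.
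\end{proof}

\section{Severi and slope inequalities}

We recall two consequences of generic vanishing (\cite{GL}), for a general $\alpha\in\Pic^0(A)$. In case (i) of the Main Theorem, $h^0(\omega_X\otimes a^*\alpha)=\chi(\omega_X)$. In case (ii), the bundle $f_*(\omega_f\otimes a^*\alpha)$ has rank $\chi(\omega_F)$ and degree $\chi_f$ (see \cite[Example 2.5]{B2} and \cite{HZ2}).

\begin{proof}[Proof of the Main Theorem]
In case (i), let $B$ be a point, let $f$ be the constant map and put $\chi_f=\chi(\omega_X)$. In both cases, let $Y\subset A\times B$ be the image of $X$, and let $W\to Y$ be as in Section 3. We may assume $\chi_f>0$.

We first check that $K_{W/B}$ is nef. Every rational curve in a fibre of $W\to B$ is contracted in $A\times B$, so $K_W$ is positive on it. By the cone theorem, $K_W$ is nef over $B$. This is enough if $B$ is a point. If $B$ is a curve, then $\chi_f>0$ forces $\chi(\omega_F)>0$, and $F$ is of general type by the Severi inequality. By the base point free theorem, $K_W$ is semiample over $B$. The bundles $f_*\omega_f^{\otimes l}$ are nef for all $l\geq1$ (\cite{V}). So $K_{W/B}$ is nef. As $W$ has canonical singularities, we get
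$$\vol(K_f)=K_{W/B}^n .$$

Let $g=\dim A$. For $d\geq1$, let $Y^{(d)}\subset A\times B$ and $W^{(d)}$ be obtained from $Y$ and $W$ by base change along the multiplication map $\mu_d\colon A\to A$. They may be disconnected. Since $\mu_d$ is \'etale, $Y^{(d)}$ satisfies $(*)$ and $K_{W^{(d)}/B}$ is nef. The direct image of $\omega_{W^{(d)}/B}$ on $B$ is
$$\cE_d=\bigoplus_{\alpha\in\Pic^0(A)[d]}f_*(\omega_f\otimes a^*\alpha).$$
The function $\alpha\mapsto\delta(f_*(\omega_f\otimes a^*\alpha))$ is constructible, hence bounded. It equals $\chi_f$ outside a proper closed subset of $\Pic^0(A)$. Such a subset has measure zero, and the $d$-torsion points become equidistributed. Hence
$$\lim_{d\to\infty}d^{-2g}\,\delta(\cE_d)=\chi_f .$$

Fix $L$ as in Lemma \ref{projection}, independently of $d$, and apply that lemma and Proposition \ref{core} to $Y^{(d)}$. Since $\mu_d^*L\equiv d^2L$, we obtain
$$(n+1)!\,\delta(\cE_d)\leq\big(K_{W^{(d)}/B}+(m+1)L\big)^n=d^{2g}\Big(K_{W/B}+\frac{m+1}{d^2}\,L\Big)^n .$$
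Dividing by $d^{2g}$ and letting $d\to\infty$ gives $(n+1)!\,\chi_f\leq\vol(K_f)$.

For optimality, let $\dim A=m$ and let $X\subset A\times B$ be a smooth ample divisor. Then $K_f=X_{|X}$, so $\vol(K_f)=X^{n+1}$. For $\alpha\neq0$, the bundle $f_*(\omega_f\otimes\alpha)$ is the direct image of $\OO(X)\otimes\alpha$. Grothendieck--Riemann--Roch gives $\chi_f=X^{n+1}/(n+1)!$.
\end{proof}

\begin{proof}[Proof of Corollary A]
Every point of $D$ is a log canonical hypersurface point, so part (i) of the Main Theorem applies. The direct image of $\omega_X$ is $\cI_Z(D)/\OO_A$, and its higher direct images vanish. Hence
$$\chi(\omega_X)=\frac{D^{n+1}}{(n+1)!}-\chi(\OO_Z(D)),$$
and the two inequalities are equivalent.
\end{proof}

\begin{cor}\label{stable}
Let $B$ be a curve, and let $Y\subset A\times B$ be a normal subvariety of dimension $n\geq2$, fibred over $B$. Assume that $K_Y$ is $\mathbb Q$-Cartier and that $(Y,Y_b)$ is log canonical for every $b\in B$. Assume also that the non-canonical points of the general fibre are hypersurface singularities. Then the induced fibration $f$ on a resolution of $Y$ satisfies $\vol(K_f)\geq(n+1)!\,\chi_f$.
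\end{cor}

\begin{proof}
We check $(*)$. Since $Y$ is normal, only the exceptional divisors $E$ of $W\to Y$ matter. As $K_W$ is ample over $Y$, the negativity lemma shows that they have negative discrepancy. A divisor centred in a fibre has nonnegative discrepancy, because $(Y,Y_b)$ is log canonical. So $E$ dominates $B$.

A general point $y$ of the image of $E$ is therefore a non-canonical point of a general fibre. By assumption, condition (i) of Definition \ref{star} holds at $y$. Condition (ii) follows from inversion of adjunction (\cite{K}): a normal hypersurface $Y$ in a smooth variety $V$ is log canonical if and only if $(V,Y)$ is.
\end{proof}

\section{The slope and the general fibre}

\begin{proof}[Proof of Theorem B]
\emph{The lower bound.} For general $\alpha$, the bundle $f_*(\omega_f\otimes\alpha)$ has slope $\mu=\chi_f/\chi(\omega_F)$. By Xiao's lemma, in the form \cite[Lemma 3.1(iii)]{B2}, the class $K_f-\mu F$ is pseudoeffective. Intersecting with $K_f^{n-1}$ gives $K_f^n\geq\mu K_F^{n-1}$. So $c_n\geq1$.

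\smallskip
\emph{The construction.} Put $r=\lfloor n/2\rfloor$ and $k=n-1-r$, so that $1\leq k\leq r\leq k+1$. Consider the $n$-dimensional projective bundle
$$T=\PP\big(\OO(1,\dots,1)\oplus\OO^{\oplus r}\big)\longrightarrow(\PP^1)^{k+1}.$$
Let $\xi$ be its tautological class, and let $F_0,\dots,F_k$ be the fibre classes of the maps to the factors. All of them are base point free. The push-forward of $\xi^{r+j}$ is $(F_0+\dots+F_k)^j$.

Put $w(u)=(1-u)^{r-1}/(r-1)!$, so that $\int_0^1u^jw(u)\,du=j!/(r+j)!$. For $\Delta=\xi+\sum_{i=1}^kb_iF_i$, expanding in the $b_i$ gives
\begin{equation}\label{toric}
\frac{\Delta^n}{n!}=\int_0^1u\,w(u)\prod_{i=1}^k(u+b_i)\,du,\quad
\frac{\Delta^{n-1}F_0}{(n-1)!}=\int_0^1w(u)\prod_{i=1}^k(u+b_i)\,du .
\end{equation}

Let $A$ be an abelian variety of dimension $n$, and let $Z\subset T\times A$ be a general complete intersection of $n$ sufficiently ample divisors. Then $Z$ is a smooth $n$-fold with $K_Z$ ample. It is generically finite over $A$, and over $T$, say of degree $e$. The map $Z\to\PP^1$ given by $|F_0|$ has connected fibres.

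For $l\geq1$, let $X=X_l$ be the fibre product of the $k+1$ double covers of $Z$ defined by the line bundles $2l\xi$ and $3lF_1,\dots,3lF_k$ and by general sections of their squares. The branch divisors are smooth and transversal, so $X$ is smooth. It has maximal Albanese dimension, and the induced map $f\colon X\to\PP^1$ has connected fibres.

For $I\subset\{1,\dots,k\}$, put $\Delta_I=\xi+\frac32\sum_{i\in I}F_i$. Then $K_f$ is the pullback of $K_Z+2F_0+2l\Delta_{\{1,\dots,k\}}$, so it is ample. The direct image of $\omega_X$ on $Z$ is
$$\bigoplus_I\omega_Z(2l\Delta_I)\ \oplus\ \bigoplus_I\omega_Z\Big(3l\sum_{i\in I}F_i\Big).$$
The second sum does not contribute to the leading terms below, since $(\sum_{i\in I}F_i)^{n-1}=0$.

\smallskip
\emph{The invariants.} Put $J_j(b)=\int_0^1u^jw(u)(u+b)^k\,du$ and $\bar u(b)=J_1(b)/J_0(b)$. Summing the products in \eqref{toric} over all $I$ gives $(2u+\frac32)^k$. Asymptotic Riemann--Roch then yields, as $l\to\infty$,
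\begin{align*}
K_f^n&\sim 2^{k+1}e\,(2l)^n\,n!\,J_1(\tfrac32),&\chi_f&\sim2^ke\,(2l)^nJ_1(\tfrac34),\\
K_F^{n-1}&\sim2^{k+1}e\,(2l)^{n-1}(n-1)!\,J_0(\tfrac32),&\chi(\omega_F)&\sim2^ke\,(2l)^{n-1}J_0(\tfrac34).
\end{align*}
All the twisting classes are nef, so $h^0$ and $\chi$ have the same leading terms. Thus $p_g(F)\sim\chi(\omega_F)$. Since $f_*\omega_f$ is a nef bundle on $\PP^1$, we also have $\deg f_*\omega_f=h^0(\omega_f(-F))\sim\chi_f$. In either formulation, the ratio defining $c_n$ therefore tends to
$$n\,\frac{\bar u(3/2)}{\bar u(3/4)} .$$

The number $\bar u(b)$ is the mean of $u$ for the density $\rho_b=(1-u)^{r-1}(u+b)^k$ on $[0,1]$. The quotient $\rho_{3/4}/\rho_{3/2}$ is strictly increasing. Hence $\bar u(3/2)<\bar u(3/4)$, and $c_n<n$.

For the uniform bound, integrate over $[0,1]$ the relations
\begin{align*}
\big((1-u)^r(u+b)^{k+1}\big)'&=(k+1-rb-nu)\,\rho_b,\\
\big(u(1-u)^r(u+b)^k\big)'&\leq\big(1-(r+1-k/b)u\big)\,\rho_b .
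\end{align*}
The left hand sides integrate to $-b^{k+1}$ and $0$, respectively. So
$$n\,\bar u(\tfrac34)\geq k+1-\tfrac34r\geq\frac n8,\qquad
\bar u(\tfrac32)\leq\frac1{r+1-\frac23k}\leq\frac6n .$$
It follows that $c_n\leq48$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[B1]{B1} M.A.~Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. {\bf 164} (2015), 541--568.

\bibitem[B2]{B2} M.A.~Barja, \emph{Slope inequalities for higher dimensional irregular fibrations}, arXiv preprint, December 2020.

\bibitem[BPS]{BPS} M.A.~Barja, R.~Pardini, L.~Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu {\bf 19} (2020); arXiv:1606.03290.

\bibitem[BS]{BS} M.A.~Barja, L.~Stoppino, \emph{Stability conditions and positivity of invariants of fibrations}, in: Algebraic and complex geometry, Springer Proc. Math. Stat. {\bf 71} (2014), 1--40.

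\bibitem[BhS]{BhS} B.~Bhatt, A.K.~Singh, \emph{The $F$-pure threshold of a Calabi--Yau hypersurface}, Math. Ann. {\bf 362} (2015), 551--567.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem[BMS]{BMS} M.~Blickle, M.~Musta\c{t}\u{a}, K.~Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. {\bf 57} (2008), 43--61.

\bibitem[DL]{DL} J.~Du, S.~Ling, \emph{A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410.

\bibitem[GL]{GL} M.~Green, R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf 90} (1987), 389--407.

\bibitem[HY]{HY} N.~Hara, K.~Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. {\bf 355} (2003), 3143--3174.

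\bibitem[HZ1]{HZ1} Y.~Hu, T.~Zhang, \emph{Fibered varieties over curves with low slope and sharp bounds in dimension three}, arXiv:1803.03884.

\bibitem[HZ2]{HZ2} Y.~Hu, T.~Zhang, \emph{Relative Severi inequality for fibrations of maximal Albanese dimension over curves}, arXiv:1905.08404.

\bibitem[K]{K} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. {\bf 167} (2007), 129--133.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. {\bf 134}, 1998.

\bibitem[MLP]{MLP} M.~Mendes Lopes, R.~Pardini, \emph{Severi type inequalities for irregular surfaces with ample canonical class}, Comment. Math. Helv. {\bf 86} (2011), 401--414.

\bibitem[P]{P} R.~Pardini, \emph{The Severi inequality $K^2\geq4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. {\bf 159} (2005), 669--672.

\bibitem[V]{V} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. {\bf 1} (1983), 329--353.

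\bibitem[Y]{Y} \emph{The generalized Yau geometric conjecture in higher dimensions}, arXiv:2612.21717.

\bibitem[Z]{Z} T.~Zhang, \emph{Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. {\bf 359} (2014), 1097--1114.

\end{thebibliography}
\end{document}
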